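\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sC}{\mathsf C}
\newcommand{\sB}{\mathsf B}
\newcommand{\NA}{N_{\mathrm A}}
\newcommand{\NB}{N_{\mathrm B}}
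\newcommand{\NBS}{N_{\mathrm{BS}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[NG modes in general quantum lattice systems]{Nambu--Goldstone modes in general quantum lattice systems: the counting rule and a sharp Bose gas bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
We consider quantum spin and fermion systems on $\Z^\nu$ with an arbitrary periodic finite-range interaction and an on-site continuous symmetry. Suppose that a ground state breaks $\NBS$ generators. Let $2\NB$ be the rank of the matrix of their expected commutators, and put $\NA=\NBS-2\NB$. We prove the following:
(i) At small momentum $k$ there are at least $\NA+\NB$ modes of energy $O(|k|)$, and $\NB$ of them have energy $O(|k|^2)$. In the absence of accidental zero modes, exactly $\NA+\NB$ variational frequencies are gapless.
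(ii) If $\NB>0$, the free energy is bounded above, in the leading order $T^{1+\nu/2}$, by that of an ideal Bose gas with $\NB$ branches. Their dispersion is determined by the interacting ground state, and the constant is optimal.
(iii) If $\NB=0$ and $\nu\ge2$, the same holds in order $T^{1+\nu}$ with $\NA$ branches, under a condition on charge fluctuations which is void for abelian symmetries.
(iv) In particular, every breakdown of a continuous symmetry in $\nu\ge2$ forces an entropy density of at least Debye's order $T^\nu$.
(v) The results apply to the lattice Nambu--Jona-Lasinio models of Goto and Koma and to Heisenberg antiferromagnets at fixed spin.
The proofs use neither reflection positivity nor a small parameter.

\tableofcontents

\section{Introduction}

When a ground state breaks a continuous symmetry, the low-energy physics is expected to be that of a gas of Nambu--Goldstone bosons. Without Lorentz invariance, the number of species can be smaller than the number $\NBS$ of broken generators \cite{NC}. Watanabe and Brauner \cite{WB} conjectured that it equals
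\begin{equation}\label{rule}
\NA+\NB=\NBS-\tfrac12\operatorname{rank}\rho ,
\end{equation}
where $\rho$ is the matrix of the expected commutators of the charge densities. There should be $\NB=\frac12\operatorname{rank}\rho$ modes of type B, with quadratic dispersion, and $\NA$ modes of type A, generically with linear dispersion. The rule was derived from effective descriptions by Watanabe and Murayama \cite{WM} and by Hidaka \cite{Hidaka}, and within Bogoliubov theory in \cite{TN}. Each branch should contribute to the free energy as an ideal Bose gas. This gives Debye's $T^\nu$ law for the specific heat in the case of type A, and Bloch's $T^{\nu/2}$ law in the case of type B.

Much less has been proved from the Hamiltonian. Rigorous Goldstone theorems such as \cite{LPW} exclude a spectral gap. Momoi \cite{Momoi} and Koma \cite{Koma} estimated the spin-wave dispersion in Heisenberg antiferromagnets, and Michoel and Verbeure \cite{MV} attached a canonical pair of fluctuation operators to a broken generator. Goto and Koma \cite{GK} proved long-range order in lattice Nambu--Jona-Lasinio (NJL) models and constructed as many linearly independent gapless states as there are broken generators. They left the general rule aside. Moreover, linear independence alone does not distinguish a new species of particle from a state with several particles of an old one. The free energy does make this distinction, because every species adds its own term to it.

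For the free energy, the closest earlier results concern the Heisenberg ferromagnet. Upper bounds of the right order are due to Conlon and Solovej \cite{CS} and T\'oth \cite{Toth}. The exact asymptotics was obtained by Correggi, Giuliani and Seiringer \cite{CGS} for $\nu=3$, by Napi\'orkowski and Seiringer \cite{NS} for $\nu=1$, and by Klippel \cite{Klippel} for $\nu=2$. A proof of Bloch's law for the magnetization has appeared in \cite{OAI}. In that model the ground state and the one-magnon states are explicit. We know of no corresponding bound at fixed spin for an antiferromagnet, where the predicted law \cite{HN} involves the velocity of the interacting system \cite{HH}.

The present paper has two aims. The first is to prove, for all finite-range lattice systems, that the modes counted by \eqref{rule} exist (Theorem~\ref{th.count}). The second and main aim is to prove that they contribute to the thermodynamics as independent bosons, at least to the extent predicted (Theorem~\ref{th.main}). For example, suppose that a $\mathrm U(1)$ symmetry is broken in three dimensions, with isotropic stiffness $\rho_s$ and susceptibility $\chi$. Then the free energy density satisfies
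\begin{equation}\label{debye}
f(T)\le e_0-\frac{\pi^2}{90}\frac{T^4}{v^3}+o(T^4),\qquad v=\sqrt{\rho_s/\chi},
\end{equation}
whatever the interaction. Here $\rho_s$ and $\chi$ are given by variational formulas in the true ground state.

The difficulty is that this state is unknown, so that there is no Fock space in which a thermal trial state could be written down. We instead apply to it a \emph{random} slowly varying symmetry transformation, accompanied by small local corrections. The energy cost is a double commutator and can be computed. The random unitaries obey the Weyl relations approximately, and we show that they must therefore produce at least the entropy of a thermal Bose gas. For exact Weyl operators this is the minimum output entropy theorem of Giovannetti, Holevo and Garc\'{\i}a-Patr\'on \cite{GHG}. Our main tool, Proposition~\ref{prop.entropy}, is a stable version of their theorem. Its error per box is independent of the number of boxes, of their dimension and of the entanglement between them. The use of ratios of commutators goes back to Feynman \cite{Feynman} and Rowe \cite{Rowe}, and the emergence of Weyl relations for fluctuations to \cite{GVV,MV}.

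We should state the limits of the results. Like Goldstone's theorem itself, they are lower bounds on the low-energy spectrum. The opposite inequality cannot hold in this generality, since gapless excitations unrelated to the symmetry may be present. It does hold for the ferromagnet, and we do not prove it for any other model. When both types of modes occur, type A is subleading in the free energy and is counted only by Theorem~\ref{th.count}.

The setting is fixed in Sec.~\ref{sect.model}, and the dispersion relations are defined in Sec.~\ref{sect.forms}. The results are stated in Sec.~\ref{sect.results}. The modes are counted in Sec.~\ref{sect.count}. Sec.~\ref{sect.entropy} contains the entropy inequality and Sec.~\ref{sect.trial} the trial state. They are combined in Sec.~\ref{sect.free}. The NJL models and the antiferromagnet are treated in Sec.~\ref{sect.NJL}. Two short computations are left to Appendices~\ref{app.current} and~\ref{app.velocity}.

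\section{Hamiltonian and broken symmetry}\label{sect.model}

Each site $x\in\Z^\nu$ carries the same finite-dimensional Hilbert space, describing spins, fermions or both. Let $\fA$ be the algebra of local observables of even fermion parity, and let $\tau_x$ be the translations. Fix a self-adjoint $h\in\fA$ and put
\[
h_x:=\tau_x(h),\qquad H_\Lambda:=\sum_{x:\ \operatorname{supp}h_x\subset\Lambda}h_x,\qquad [H,A]:=\sum_{x\in\Z^\nu}[h_x,A].
\]
Periodic models are included by regarding a unit cell as one site. The free energy density is
\[
f(T):=-\lim_{\Lambda\nearrow\Z^\nu}\frac T{|\Lambda|}\ln\Tr e^{-H_\Lambda/T},
\]
where the limit is taken along cubes.

The symmetry is a real vector space $\fg$ of self-adjoint elements of $\fA$ supported at the origin, closed under $i[\cdot,\cdot]$, such that
\begin{equation}\label{inv}
\sum_x[\tau_x(q),h]=0\qquad(q\in\fg).
\end{equation}
It need not be the full symmetry of the model. We write $\fg'$ for the real span of the operators $i[q,q']$ with $q,q'\in\fg$, and a subscript $\C$ for complexification.

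By a \emph{ground state} we mean a translation-invariant state $\omega$ which minimizes $\omega(h)$. The minimum is $e_0=\lim_{T\to0}f(T)$, and
\begin{equation}\label{gs}
\omega([H,A])=0,\qquad\omega(A^\dagger[H,A])\ge0\qquad(A\in\fA);
\end{equation}
see \cite{BKR,BR}. Since only even observables occur, fermions make no difference here. We work in the GNS representation of $\omega$, with cyclic vector $\Omega$, time evolution $\alpha_s$ and nonnegative Hamiltonian. The joint spectral measure $\mu_A$ of momentum and energy in the vector $A\Omega$ is defined by
\[
\omega\bigl(A^\dagger\tau_x\alpha_s(A)\bigr)=\int_{[-\pi,\pi)^\nu\times[0,\infty)}e^{-ik\cdot x+isE}\mu_A(dk,dE).
\]
Its marginal in $k$ is denoted by $\mu_A(dk)$.

Every ground state is an integral of ergodic ground states, that is, of ground states which are extremal among the translation-invariant states \cite{BR}. For an ergodic $\omega$, the mean ergodic theorem gives the norm convergence
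\begin{equation}\label{LLN}
t^\nu\sum_xu(tx)\,\tau_x(A)\,\Omega\ \longrightarrow\ \omega(A)\Bigl(\int u\Bigr)\Omega\qquad(t\searrow0)
\end{equation}
for $A\in\fA$ and $u\in C_c^\infty(\R^\nu)$.

The unbroken subalgebra of a ground state $\omega$ is
\[
\fh:=\Bigl\{q\in\fg:\ \sum_x\omega([\tau_x(q),A])=0\ \text{ for all }A\in\fA\Bigr\}.
\]
Let $\fk\supset\fh$ be the kernel of the real antisymmetric form $\rho(q,q'):=\omega(i[q,q'])$ on $\fg$. We set
\[
\NBS:=\dim\fg/\fh,\qquad\NB:=\tfrac12\operatorname{rank}\rho,\qquad\NA:=\dim\fk/\fh=\NBS-2\NB,
\]
and fix a linear complement $\fm$ of $\fh$ in $\fg$.

\section{Dispersion relations}\label{sect.forms}

Hermitian forms are antilinear in the first argument, and $s[X]$ stands for $s(X,X)$. For $A,B\in\fA$ and $k\in\R^\nu$, define
\[
\sigma_k(A,B):=\sum_xe^{ik\cdot x}\omega([A^\dagger,\tau_xB]),\qquad
\cE_k(A,B):=\sum_xe^{ik\cdot x}\omega([A^\dagger,[H,\tau_xB]]).
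\]
Both sums are finite. Comparing Fourier coefficients, one finds
\begin{equation}\label{sumrules}
\begin{split}
\sigma_k[A]\frac{dk}{(2\pi)^\nu}&=\mu_A(dk)-\mu_{A^\dagger}(-dk),\\
\cE_k[A]\frac{dk}{(2\pi)^\nu}&=\int_EE\,\mu_A(dk,dE)+\int_EE\,\mu_{A^\dagger}(-dk,dE).
\end{split}
\end{equation}
Thus both forms are Hermitian, $\cE_k\ge0$, and
\begin{equation}\label{reality}
\sigma_{-k}[A^\dagger]=-\sigma_k[A],\qquad\cE_{-k}[A^\dagger]=\cE_k[A].
\end{equation}

Let $q,q'\in\fg_\C$. Then $\sigma_k(q,q')=\omega([q^\dagger,q'])$ does not depend on $k$. By \eqref{inv} we have $\cE_0(A,q)=0$, so that $\cE_k(A,q)=O(|k|)$. Since $\cE_k[q]$ is nonnegative and vanishes at $k=0$, polarization gives
\begin{equation}\label{k2}
\cE_k(q,q')=O(|k|^2).
\end{equation}
Therefore, for a pair $X=(q,C)\in\fg_\C\oplus\fA$, the limit
\begin{equation}\label{defK}
K_k[X]:=\lim_{t\searrow0}t^{-2}\cE_{tk}[q+tC]
\end{equation}
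exists. It is a nonnegative Hermitian form in $X$ and a polynomial of degree at most two in $k$. It measures the energy of a long-wavelength rotation generated by $q$, corrected by the local operator $C$. We also put
\[
s^{\mathrm B}[X]:=\sigma_0[q]\ \text{ on }\fg_\C\oplus\fA,\qquad
s^{\mathrm A}[X]:=2\operatorname{Re}\sigma_0(q,C)\ \text{ on }\fk_\C\oplus\fA .
\]
The maximal dimension of a subspace on which $s^{\mathrm B}$ is positive definite is $\NB$, because $\rho$ is real antisymmetric of rank $2\NB$. For $s^{\mathrm A}$ it is $\NA$, because $\sigma_0$ pairs $(\fk/\fh)_\C$ nondegenerately with a quotient of $\fA$.

For Hermitian forms $K\ge0$ and $s$ on a vector space $\cV$, let
\[
m_j(K,s;\cV):=\inf\Bigl\{\max_{0\ne X\in\cV'}\frac{K[X]}{s[X]}\ :\ \cV'\subset\cV,\ \dim\cV'=j,\ s>0\text{ on }\cV'\Bigr\},
\]
with $\inf\emptyset=\infty$. The \emph{dispersion relations} of type B and type A are
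\begin{equation}\label{defeps}
\begin{split}
\varepsilon^{\mathrm B}_j(k)&:=m_j(K_k,s^{\mathrm B};\fg_\C\oplus\fA)\qquad(1\le j\le\NB),\\
\varepsilon^{\mathrm A}_j(k)&:=m_j(K_k,s^{\mathrm A};\fk_\C\oplus\fA)\qquad(1\le j\le\NA).
\end{split}
\end{equation}
They are bounded on the unit sphere. Rescaling $C$ shows that they are positively homogeneous in $k$, of degree two and one respectively. Any choice of finitely many pairs gives an upper bound for them in terms of local expectation values.

Finally, the \emph{variational frequencies} of a finite-dimensional space $V\subset\fA$ are
\[
\lambda^V_j(k):=m_j(\cE_k,\sigma_k;V).
\]
An \emph{accidental zero mode} in $V$ is an element $A\in V\setminus\fm_\C$ with $\cE_0[A]=0$.

\section{Main results}\label{sect.results}

Let $\mathcal S^E_k[A]$ be the density, with respect to $dk/(2\pi)^\nu$, of the absolutely continuous part of $\mu_A(dk\times[0,E])$. This is the dynamical structure factor integrated up to the energy $E$. Since $\fA$ has countable dimension, $\mathcal S^E_k$ can be chosen to be a Hermitian form on $\fA$ for almost every $k$ and all rational $E>0$.

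\begin{theorem}\label{th.count}
Let $\nu\ge1$, and let $\omega$ be any ground state.
\begin{enumerate}
\item[(a)] For almost every $k$ the following holds. If $E>2\lambda_j^V(k)$ is rational, then $\mathcal S_k^E\ge\frac12\sigma_k>0$ on a $j$-dimensional subspace of $V$.
\item[(b)] There is a finite-dimensional $V_0\supset\fm_\C$ such that, for every finite-dimensional $V\supset V_0$ and $0\ne k\to0$,
\[
\lambda^V_j(k)=O(|k|^2)\quad(j\le\NB),\qquad\lambda^V_j(k)=O(|k|)\quad(j\le\NA+\NB).
\]
Moreover, for each $k\neq0$,
\[
\inf_V\limsup_{t\searrow0}\frac{\lambda^V_j(tk)}{t^2}\le\varepsilon^{\mathrm B}_j(k),\qquad
\inf_V\limsup_{t\searrow0}\frac{\lambda^V_{\NB+j}(tk)}{t}\le\varepsilon^{\mathrm A}_j(k).
\]
\item[(c)] If $V\supset V_0$ has no accidental zero mode, then $\liminf_{k\to0}\lambda^V_{\NA+\NB+1}(k)>0$. Thus the number of its gapless frequencies is exactly $\NBS-\frac12\operatorname{rank}\rho$.
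\end{enumerate}
\end{theorem}

Part (a) says that the variational frequencies control the true spectrum. It provides $j$ independent, canonically normalized creation operators, each combination of which has spectral weight at least $\frac12$ below $E$.

For modes of type A and a nonabelian symmetry we need a bound on the charge fluctuations:
\begin{equation}\label{condF}
\int\frac{\mu_q(dk)}{|k|^2}<\infty\qquad\text{for all }q\in\fg'.
\end{equation}
This excludes an atom at $k=0$, so it implies $\NB=0$. Our main result is the following.

\begin{theorem}\label{th.main}
Let $\omega$ be an ergodic ground state with $\NBS>0$. Assume one of the following:
\begin{enumerate}
\item[(B)] $\nu\ge1$ and $\NB>0$. In this case put $z=2$, $N=\NB$, $\varepsilon_j=\varepsilon_j^{\mathrm B}$.
\item[(A)] $\nu\ge2$ and \eqref{condF} holds. In this case put $z=1$, $N=\NA=\NBS$, $\varepsilon_j=\varepsilon_j^{\mathrm A}$.
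\end{enumerate}
Then
\begin{equation}\label{main}
\liminf_{T\searrow0}\frac{e_0-f(T)}{T^{1+\nu/z}}\ \ge\ I:=\sum_{j=1}^N\int_{\R^\nu}\ln\frac1{1-e^{-\varepsilon_j(k)}}\,\frac{dk}{(2\pi)^\nu}.
\end{equation}
\end{theorem}

By homogeneity,
\begin{equation}\label{Iformula}
I=\Gamma\Bigl(1+\frac\nu z\Bigr)\zeta\Bigl(1+\frac\nu z\Bigr)\sum_{j=1}^N\frac{\operatorname{vol}\{k:\varepsilon_j(k)\le1\}}{(2\pi)^\nu}.
\end{equation}
Each of the $N$ terms is strictly positive. The value $I=\infty$ is allowed; it corresponds to a mode which is softer than its type suggests.

\begin{corollary}\label{cor.debye}
Let $\nu\ge2$, and suppose that $\NBS>0$ for some ground state. Then there is $c>0$ such that, for all small $T$, we have $e_0-f(T)\ge cT^{\nu+1}$ and the entropy density is at least $cT^\nu$.
\end{corollary}

\begin{corollary}\label{cor.models}
Each of the following models has an ergodic ground state of period two which satisfies {\rm(A)}:
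\begin{enumerate}
\item[(i)] the massless NJL models of \cite{GK} in the strong coupling regime in which long-range order is proved there, namely $\mathrm{SU}(2)$ with $\nu\ge3$ and $\mathrm{SU}(3)$ with $\nu\ge5$;
\item[(ii)] the nearest-neighbor Heisenberg antiferromagnet with $\nu\ge3$ and any spin, or with $\nu=2$ and spin at least one.
\end{enumerate}
Hence \eqref{main} holds with $z=1$ and $N=\NBS$. Here $\NBS\ge2$ for $\mathrm{SU}(2)$ and $\NBS\ge4$ for $\mathrm{SU}(3)$.
\end{corollary}

\begin{remark}\label{rem.sharp}
The constant in \eqref{main} is optimal. For the spin-$S$ ferromagnet with bond energy $S^2-\mathbf S_x\cdot\mathbf S_y$, the pair $(S^-,0)$ gives $\varepsilon^{\mathrm B}_1(k)\le S|k|^2$. Hence $I\ge\zeta(1+\nu/2)(4\pi S)^{-\nu/2}$, and this is the exact limit for $\nu=1,2,3$ by \cite{NS,Klippel,CGS}. Case (B) applies equally to every $\mathrm{SU}(2)$-invariant model with a magnetized ground state, for instance to the ferrimagnets of Lieb and Mattis \cite{LM}.
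\end{remark}

\begin{remark}\label{rem.velocity}
Let $\fg=\R q$ be broken. Define the stiffness and the susceptibility by
\[
\rho_s(k):=\inf_{C\in\fA}K_k[(q,C)],\qquad\chi:=\sup_{C=C^\dagger}\frac{|\sigma_0(q,C)|^2}{\cE_0[C]} .
\]
If $\chi<\infty$, then $\varepsilon_1^{\mathrm A}(k)\,\varepsilon_1^{\mathrm A}(-k)=\rho_s(k)/\chi$; see Appendix~\ref{app.velocity}. This is the hydrodynamic relation of Halperin and Hohenberg \cite{HH}. For $\nu=3$ and $\rho_s(k)=\rho_s|k|^2$, we obtain \eqref{debye} from \eqref{Iformula} and the inequality of arithmetic and geometric means.
\end{remark}

\begin{remark}
Condition \eqref{condF} is void for abelian $\fg$. It holds if $\mu_q(dk)$ has a bounded density and $\nu\ge3$, or a density $O(|k|)$ and $\nu\ge2$. By \eqref{sumrules}, \eqref{k2} and the Cauchy--Schwarz inequality, the latter follows from a bounded static susceptibility of the charges.
\end{remark}

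\begin{remark}
Theorem~\ref{th.count} also applies to the state of \cite{GK} in which six generators of $\mathrm{SU}(3)$ are broken. Theorem~\ref{th.main} requires an ergodic state, whose unbroken subalgebra may be larger than that of a mixture. This is why we claim only $\NBS\ge4$. The proof of Corollary~\ref{cor.models} also covers the square lattice with spin $1/2$, given the N\'eel order for which a proof has recently been presented in \cite{Chadha}.
\end{remark}

\section{Number of the modes}\label{sect.count}

We prove Theorem~\ref{th.count}.

(a) By \eqref{sumrules} and Markov's inequality,
\[
\mu_A(dk)\ge\sigma_k[A]\frac{dk}{(2\pi)^\nu},\qquad\mu_A(dk\times(E,\infty))\le\frac{\cE_k[A]}E\frac{dk}{(2\pi)^\nu}.
\]
Apply this to the rational combinations of a basis of $\fA$. It follows that $\mathcal S^E_k\ge\sigma_k-\cE_k/E$ as forms, for almost every $k$ and all rational $E$. If $E>2\lambda^V_j(k)$, then $\sigma_k>0$ and $\cE_k\le\frac E2\sigma_k$ on some $j$-dimensional subspace of $V$. This proves (a).

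(b) Let $\cV^{\mathrm B}$ and $\cV^{\mathrm A}$ be spaces of pairs on which $s^{\mathrm B}$ and $s^{\mathrm A}$, respectively, are positive definite. For $X=(q,C)\in\cV^{\mathrm B}$ and $X'=(q',C')\in\cV^{\mathrm A}$, put
\[
A_t:=q+tC+t^{-1/2}(q'+tC').
\]
Since $q'\in\fk_\C$, we have $\sigma_{tk}(q,q')=\sigma_{tk}[q']=0$. Together with \eqref{k2} and \eqref{defK}, this gives
\[
\sigma_{tk}[A_t]=s^{\mathrm B}[X]+s^{\mathrm A}[X']+O(t^{1/2}),\qquad\cE_{tk}[A_t]=tK_k[X']+O(t^{3/2}),
\]
and $\cE_{tk}[A_t]=t^2K_k[X]+O(t^3)$ if $X'=0$. The errors are uniform for bounded $k,X,X'$. For small $t$, the operators $A_t$ therefore form a space of dimension $\dim\cV^{\mathrm B}+\dim\cV^{\mathrm A}$ on which $\sigma_{tk}>0$. It lies in $V$ as soon as $V$ contains all the components $q,C,q',C'$.

The choice $\dim\cV^{\mathrm B}=j$, $\cV^{\mathrm A}=0$ gives the first of the two limit inequalities. The choice $\dim\cV^{\mathrm B}=\NB$, $\dim\cV^{\mathrm A}=j$ gives the second. To obtain $V_0$, take a basis $q_1,\dots,q_{\NA}$ of $\fm\cap\fk$ and $C_1,\dots,C_{\NA}\in\fA$ with $\sigma_0(q_i,C_j)=\delta_{ij}$. Let $\cV^{\mathrm A}$ be spanned by the pairs $(q_i,C_i)$, and take $\cV^{\mathrm B}\subset\fm_\C\oplus0$ of dimension $\NB$. Then $V_0:=\fm_\C+\operatorname{span}\{C_i\}$ has the required property.

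(c) Otherwise there are $k_n\to0$ and subspaces $V_n\subset V$ of dimension $\NA+\NB+1$ on which $\sigma_{k_n}>0$ and $\cE_{k_n}\le o(1)\sigma_{k_n}$. Let $V_\infty$ be a limit point in the Grassmannian. Then $\cE_0=0$ and $\sigma_0\ge0$ on $V_\infty$, and the former implies $V_\infty\subset\fm_\C$. But $\sigma_0$ is negative definite on an $\NB$-dimensional subspace of $\fm_\C$. Hence $\dim V_\infty\le\NBS-\NB=\NA+\NB$, a contradiction. \qed

\section{Entropy produced by approximate Weyl operators}\label{sect.entropy}

This section is independent of the lattice system. Let $\cF$ be the Fock space of $M$ boson modes $b_1,\dots,b_M$, with number operator $\cN$. For $\xi\in\C^M$, put $D(\xi):=\exp\sum_\alpha(\xi_\alpha b_\alpha^\dagger-\bar\xi_\alpha b_\alpha)$. Then
\[
D(\zeta)D(\xi)=e^{i\zeta\wedge\xi}D(\zeta+\xi),\qquad\zeta\wedge\xi:=\operatorname{Im}\sum_\alpha\zeta_\alpha\bar\xi_\alpha ,
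\]
and, for trace-class $B$,
\begin{equation}\label{schur}
\pi^{-M}\int D(y)BD(y)^\dagger\,dy=(\Tr B)\,1 .
\end{equation}
Fix $n_1,\dots,n_M>0$ and define
\[
P(d\xi):=\prod_\alpha\frac{e^{-|\xi_\alpha|^2/n_\alpha}}{\pi n_\alpha}\,d^2\xi_\alpha,\qquad G:=\sum_\alpha g(n_\alpha),
\]
where $g(n):=(n+1)\ln(n+1)-n\ln n$. Let $P_R$ be the same Gaussian measure with every $n_\alpha$ replaced by $R$. A continuous family $W(\xi)$ of unitaries defines the channel
\[
\Phi_W(\varrho):=\int W(\xi)\varrho W(\xi)^\dagger P(d\xi).
\]
We write $S$ for the von Neumann entropy, and identify a unit vector with its projection when it appears as a state. Trace distance means half the trace norm of the difference. In this section, $c$ denotes constants which depend only on $M$ and the $n_\alpha$.

\begin{proposition}\label{prop.entropy}
Let $W(\xi)$, $\xi\in\C^M$, be a continuous family of unitaries on a finite-dimensional space $\cK$. For $R\ge2$, put
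\[
\Delta_R:=\iint\bigl|W(\zeta)W(\xi)-e^{i\zeta\wedge\xi}W(\zeta+\xi)\bigr|^2P_R(d\zeta)P(d\xi),
\]
where $|B|^2=B^\dagger B$. Let $\varrho$ be a state on $\cK^{\otimes J}$ in which $\Delta_R$, acting on any one factor, has expectation at most $\delta$. Then
\begin{equation}\label{entropybound}
S\bigl(\Phi_W^{\otimes J}(\varrho)\bigr)\ge J\bigl[G-c\,(R^{-1/2}+\delta^{1/2})\ln R\bigr].
\end{equation}
\end{proposition}

We use two published results.

\begin{lemma}[Giovannetti, Holevo and Garc\'{\i}a-Patr\'on \cite{GHG}]\label{lem.GHG}
Every state $\varrho$ on $\cF^{\otimes J}$ with finite mean particle number satisfies $S(\Phi_D^{\otimes J}(\varrho))\ge JG$.
\end{lemma}

\begin{lemma}[Winter {\cite[Sec.~IV]{Winter}}]\label{lem.Winter}
Let $\varrho,\varrho'$ be states on $\cF\otimes\mathcal B$, with $\mathcal B$ separable, in which $\cN$ has mean at most $E$. Suppose that their trace distance is at most $d$. Let $d<d'\le1$ and $d''=(d'-d)/(1+d')$. Then the conditional entropies $S(\cF|\mathcal B)$ of the two states differ by at most
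\[
(2d'+4d'')\,Mg\Bigl(\frac E{Md''}\Bigr)+(1+d')h_2\Bigl(\frac{d'}{1+d'}\Bigr)+2h_2(d''),
\]
where $h_2$ is the binary entropy.
\end{lemma}

We need only the following consequence, valid for all $d\ge0$ and $R\ge2$:
\begin{equation}\label{cont}
|S(\cF|\mathcal B)_\varrho-S(\cF|\mathcal B)_{\varrho'}|\le c\,(d+R^{-1})\ln\bigl(R(2+E)\bigr).
\end{equation}
If $d+R^{-1}\le\frac12$, apply the lemma with $d+R^{-1}$ and $2(d+R^{-1})$ in place of $d$ and $d'$. Otherwise use $|S(\cF|\mathcal B)|\le Mg(E/M)$.

\subsection{A nearly covariant measurement}

The next lemma converts $W$ into exact Weyl operators which act on a state of bounded particle number. The first step of its proof adapts the dilation of approximate representations due to Gowers and Hatami \cite{GH}.

\begin{lemma}\label{lem.instrument}
There are finitely many operators $L_m:\cK\to\cF$ with $\sum_mL_m^\dagger L_m=1$ and $\sum_mL_m^\dagger\cN L_m\le MR$ which have the following property. Put $\cM(\varrho):=\bigoplus_mL_m\varrho L_m^\dagger$. For every separable $\cC$ and every unit vector $\psi\in\cK\otimes\cC$, the trace distance $d(\xi)$ between $\cM(W(\xi)\psi)$ and $D(\xi)\cM(\psi)D(\xi)^\dagger$ satisfies
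\begin{equation}\label{dbound}
\int d(\xi)^2P(d\xi)\le c\,\bigl(R^{-1}+\langle\psi,\Delta_R\psi\rangle\bigr).
\end{equation}
\end{lemma}

\begin{proof}
All operators act trivially on $\cC$. Let $\varphi^2$ be the density of $P_R$, with $\varphi>0$. Define an isometry $U_1:\cK\to L^2(\C^M)\otimes\cK$ and unitaries $\hat D(\xi)$ on $L^2(\C^M)$ by
\[
(U_1\psi)(\zeta):=\varphi(\zeta)W(\zeta)\psi,\qquad(\hat D(\xi)\phi)(\zeta):=e^{i\zeta\wedge\xi}\phi(\zeta+\xi).
\]
The $\hat D(\xi)$ are strongly continuous and satisfy the Weyl relations exactly. By the Stone--von Neumann theorem, we can identify $L^2(\C^M)\otimes\cK$ with $\cF\otimes\cK'$ so that $\hat D=D\otimes1$. Since $\|\varphi-\varphi(\cdot+\xi)\|_2\le|\xi|R^{-1/2}$, we have
\begin{equation}\label{U1}
\|U_1W(\xi)\psi-D(\xi)U_1\psi\|\le|\xi|R^{-1/2}+d_1(\xi),
\end{equation}
where
\[
d_1(\xi)^2:=\int\bigl\|\bigl(W(\zeta)W(\xi)-e^{i\zeta\wedge\xi}W(\zeta+\xi)\bigr)\psi\bigr\|^2P_R(d\zeta).
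\]

The particle number of $U_1\psi$ is not under control, so we localize it in phase space. Let $\lambda=R/(R+1)$ and $\kappa=(1-\lambda)^{M/2}\lambda^{\cN/2}$. Then $\Tr\kappa^2=1$ and $\Tr\kappa^2\cN=MR$. By \eqref{schur},
\[
(U_2\phi)(y):=\pi^{-M/2}\kappa D(y)^\dagger\phi
\]
defines an isometry from $\cF$ to $L^2(\C^M)\otimes\cF$ with $U_2^\dagger\cN U_2=MR$. The Weyl relations give
\[
(U_2D(\xi)\phi)(y)=\pi^{-M/2}e^{-2iy\wedge\xi}\kappa D(\xi)D(y)^\dagger\phi .
\]
Using \eqref{schur} again, we obtain the operator norm identity
\begin{equation}\label{U2}
\|U_2D(\xi)-e^{-2iy\wedge\xi}D(\xi)U_2\|=\|[\kappa,D(\xi)]\|_{\rm HS}.
\end{equation}
Now $[b_\alpha,\kappa]=(\sqrt\lambda-1)\kappa b_\alpha$, so that
\[
\|[b_\alpha,\kappa]\|_{\rm HS}^2=\frac{(1-\sqrt\lambda)^2}{1-\lambda}\le\frac1R .
\]
By Duhamel's formula, \eqref{U2} is at most $2\sqrt M|\xi|R^{-1/2}$.

Partition the $y$-space into cubes of side $R^{-1/2}$. On each cube, $e^{-2iy\wedge\xi}$ is within $c|\xi|R^{-1/2}$ of a constant phase. Choose an orthonormal basis $\{e_m\}$ of $L^2(\C^M)\otimes\cK'$ such that each $e_m$ is supported in one cube, and put $L_m:=\langle e_m|U_2U_1$. Then $\sum L_m^\dagger L_m=1$ and $\sum L_m^\dagger\cN L_m=MR$. By \eqref{U1} and \eqref{U2}, there are phases $u_m(\xi)$ with
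\[
\Bigl(\sum_m\|L_mW(\xi)\psi-u_m(\xi)D(\xi)L_m\psi\|^2\Bigr)^{1/2}\le c|\xi|R^{-1/2}+d_1(\xi).
\]
Dephasing in $m$ removes these phases and does not increase trace distances. Hence the right-hand side bounds $d(\xi)$, which gives \eqref{dbound}.

It remains to make the number of outcomes finite. As $\dim\cK<\infty$, the operator $B=\sum_{m>m_0}L_m^\dagger L_m$ has norm at most $R^{-1}$ for large $m_0$. Replace the $L_m$ with $m>m_0$ by the operators $|0\rangle\langle f_i|B^{1/2}$, where $|0\rangle$ is the vacuum and $\{f_i\}$ is an orthonormal basis of $\cK$. This does not increase $\sum L_m^\dagger\cN L_m$, and it changes $d(\xi)$ by at most $2R^{-1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.entropy}}

We replace the factors one at a time, as in the telescoping argument of Leung and Smith \cite{LS}.

Let $\cC$ be a finite tensor product of copies of $\cF$ and $\cK$. Let $\Psi$ be the product of the channels $\Phi_D$ and $\Phi_W$ on its factors. Thus $\Psi$ is the average of the conjugations by a random unitary $U_\eta$. Let $\psi\in\cK\otimes\cC$ be a unit vector with finite mean particle number, and write $L_m\psi=\sqrt{p_m}\,\psi_m$ with $\|\psi_m\|=1$. We claim that
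\begin{equation}\label{step}
\begin{split}
S\bigl((\Phi_W\otimes\Psi)\psi\bigr)\ \ge\ &\sum_mp_mS\bigl((\Phi_D\otimes\Psi)\psi_m\bigr)\\
&-c\,\bigl(R^{-1/2}+\langle\psi,\Delta_R\psi\rangle^{1/2}\bigr)\ln R .
\end{split}
\end{equation}
All the entropies below are finite. For a random state $\varrho_\xi$, let $\cI\{\varrho_\xi\}:=S(\mathbb E\varrho_\xi)-\mathbb ES(\varrho_\xi)$ be its Holevo quantity. It is nonnegative and does not increase under channels.

Put $\varrho=(\mathrm{id}\otimes\Psi)\psi$ and
\[
\varrho_\xi:=\cM\bigl(W(\xi)\varrho W(\xi)^\dagger\bigr),\qquad\varrho'_\xi:=D(\xi)\cM(\varrho)D(\xi)^\dagger .
\]
By unitary invariance of the entropy and monotonicity of $\cI$,
\[
S\bigl((\Phi_W\otimes\Psi)\psi\bigr)=\cI\{W(\xi)\varrho W(\xi)^\dagger\}+S(\varrho)\ge\cI\{\varrho_\xi\}+S(\varrho).
\]
Since $\cM(\varrho)=\bigoplus_mp_m(\mathrm{id}\otimes\Psi)\psi_m$, we also have
\[
\sum_mp_mS\bigl((\Phi_D\otimes\Psi)\psi_m\bigr)=\cI\{\varrho'_\xi\}+\sum_mp_mS\bigl((\mathrm{id}\otimes\Psi)\psi_m\bigr).
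\]
The last terms compare in the right direction, because
\[
S(\varrho)=\cI\{U_\eta\psi\}\ge\cI\{\cM(U_\eta\psi)\}=\sum_mp_mS\bigl((\mathrm{id}\otimes\Psi)\psi_m\bigr).
\]

To compare the first terms, let $\mathcal B$ consist of $\cC$ and the outcome $m$. Subtracting the Holevo quantity of the marginals on $\mathcal B$, we get
\[
\cI\{\varrho_\xi\}\ge S(\cF|\mathcal B)_{\mathbb E\varrho_\xi}-\mathbb E\,S(\cF|\mathcal B)_{\varrho_\xi}.
\]
For $\varrho'_\xi$ the same relation is an equality, since its marginal on $\mathcal B$ does not depend on $\xi$. The channel $\Psi$ commutes with $\cM$, $W$ and $D$, so the trace distance between $\varrho_\xi$ and $\varrho'_\xi$ is at most $d(\xi)$. In both states, $\cN$ has mean at most $2MR+2|\xi|^2$. Apply \eqref{cont} for each $\xi$ and to the two averages. With \eqref{dbound} and the Cauchy--Schwarz inequality, this yields
\[
\cI\{\varrho_\xi\}\ge\cI\{\varrho'_\xi\}-c\,\bigl(R^{-1/2}+\langle\psi,\Delta_R\psi\rangle^{1/2}\bigr)\ln R ,
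\]
and \eqref{step} follows.

Now let $\varrho$ be the state in the proposition. Let $\psi^{(0)}$ be a random eigenvector of $\varrho$, chosen with probability equal to its eigenvalue. Obtain $\psi^{(j)}\in\cF^{\otimes j}\otimes\cK^{\otimes(J-j)}$ from $\psi^{(j-1)}$ by applying the measurement $\{L_m\}$ to the $j$-th factor. These vectors have finite mean particle number. On average, the measurements do not change the state of the remaining factors. Hence the expectation of $\Delta_R$ on the $j$-th factor in $\psi^{(j-1)}$ has mean at most $\delta$. Put
\[
S_j:=\mathbb E\,S\bigl((\Phi_D^{\otimes j}\otimes\Phi_W^{\otimes(J-j)})\psi^{(j)}\bigr).
\]
By \eqref{step} and Jensen's inequality, $S_{j-1}\ge S_j-c(R^{-1/2}+\delta^{1/2})\ln R$. Finally, $S(\Phi_W^{\otimes J}\varrho)\ge S_0$ by concavity, and $S_J\ge JG$ by Lemma~\ref{lem.GHG}. This proves \eqref{entropybound}. \qed

\section{The trial state}\label{sect.trial}

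We assume the hypotheses of Theorem~\ref{th.main}, and write $s$ for $s^{\mathrm B}$ in case (B) and for $s^{\mathrm A}$ in case (A). In both cases $s$ is defined on all of $\fg_\C\oplus\fA$. For $X=(q,C)$, put $X^\dagger=(q^\dagger,C^\dagger)$, and let $|X|$ be the norm defined by the normalized trace. By \eqref{reality},
\begin{equation}\label{reality2}
s[X^\dagger]=-s[X],\qquad K_{-k}[X^\dagger]=K_k[X].
\end{equation}
Let $\cX_r$ be the finite-dimensional space of pairs with $\operatorname{supp}C\subset[-r,r]^\nu$. For $F,F'\in C_c^\infty(\R^\nu;\cX_r)$, define
\[
s(F,F'):=\int s(F(u),F'(u))\,du,\qquad K[F]:=\int K_k[\hat F(k)]\frac{dk}{(2\pi)^\nu},
\]
where $\hat F(k)=\int e^{-ik\cdot u}F(u)\,du$. Note that $K[F^\dagger]=K[F]$.

\subsection{Wave packets}

\begin{lemma}\label{lem.packets}
Let $0<I'<I$. There are $r$, $L'>0$, functions $F_1,\dots,F_M\in C_c^\infty((0,L')^\nu;\cX_r)$ and numbers $\epsilon_1,\dots,\epsilon_M>0$ such that
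\begin{equation}\label{CCR}
s(F_\alpha,F_\beta)=\delta_{\alpha\beta},\qquad s(F_\alpha^\dagger,F_\beta)=0,\qquad K[F_\alpha]\le\epsilon_\alpha,
\end{equation}
and
\begin{equation}\label{Riemann}
\frac1{(L')^\nu}\sum_{\alpha=1}^M\ln\frac1{1-e^{-\epsilon_\alpha}}>I'.
\end{equation}
\end{lemma}

\begin{proof}
Put $K_k^\eta:=K_k+\eta|\cdot|^2$ with $\eta>0$. For large $r$, the form $s$ has exactly $N$ positive directions on $\cX_r$. Diagonalize $s$ with respect to the inner product $K^\eta_k$. By the min-max principle, the positive eigenvalues are the reciprocals of
\[
\varepsilon_j^{r,\eta}(k):=m_j(K^\eta_k,s;\cX_r),\qquad j=1,\dots,N .
\]
These are continuous in $k$, and they decrease to $\varepsilon_j(k)$ as $r\to\infty$ and $\eta\to0$. By monotone convergence, we can fix $r,\eta$ and $k_0$ such that the expression for $I$, with $\varepsilon_j^{r,\eta}$ in place of $\varepsilon_j$ and restricted to $|k|\le k_0$, exceeds $I'$.

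Choose eigenvectors $X_{k,j}\in\cX_r$ with
\[
s(X_{k,i},X_{k,j})=\delta_{ij},\qquad K_k^\eta(\cdot,X_{k,j})=\varepsilon^{r,\eta}_j(k)\,s(\cdot,X_{k,j}).
\]
By \eqref{reality2}, $X_{-k,i}^\dagger$ is an eigenvector at $k$ with a negative eigenvalue. Hence $s(X^\dagger_{-k,i},X_{k,j})=0$.

For large $L$, put $L'=L+2$ and take a real $w\in C_c^\infty((0,L')^\nu)$ with
\[
\sum_{n\in\Z^\nu}w(u+Ln)^2=1,\qquad\int|\nabla w|^2=O(L^{\nu-1}).
\]
A product of one-dimensional cutoffs with edges of unit width will do. The functions $L^{-\nu/2}w(u)e^{ik\cdot u}$ with $k\in(2\pi/L)\Z^\nu$ are exactly orthonormal. For such $k$ with $|k|\le k_0$ and $\alpha=(k,j)$, define
\[
F_\alpha(u):=L^{-\nu/2}w(u)e^{ik\cdot u}X_{k,j},\qquad\epsilon_\alpha:=\varepsilon^{r,\eta}_j(k).
\]
The first two relations in \eqref{CCR} follow. Since $K_k$ is a polynomial of degree at most two and $|\hat w|^2$ is even,
\[
K[F_\alpha]=K_k[X_{k,j}]+O(L^{-1})|X_{k,j}|^2\le K^\eta_k[X_{k,j}]=\epsilon_\alpha
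\]
for large $L$. The left-hand side of \eqref{Riemann} is $(L/L')^\nu$ times a Riemann sum for the restricted integral, so \eqref{Riemann} also holds for large $L$.
\end{proof}

From now on these objects are fixed, and constants may depend on them. Let $t\searrow0$, and put
\[
a:=t^{(\nu+z-2)/2}.
\]
In both cases of the theorem, $a\to0$. For $F=(\theta,C)\in C_c^\infty(\R^\nu;\cX_r)$, define
\[
\sQ(F):=a\sum_x\tau_x\bigl(\theta(tx)\bigr),\qquad\sC(F):=at\sum_x\tau_x\bigl(C(tx)\bigr).
\]
For $\xi\in\C^M$, the function
\[
F_\xi:=-i\sum_\alpha(\xi_\alpha F_\alpha-\bar\xi_\alpha F_\alpha^\dagger)
\]
takes self-adjoint values, and \eqref{CCR} gives
\begin{equation}\label{sympl}
s(F_\zeta,F_\xi)=-2i\,\zeta\wedge\xi .
\end{equation}
For self-adjoint $F=(\theta,C)$ and $F'=(\theta',C')$, let $\gamma(F,F'):=\int\sigma_0(\theta(u),C'(u))\,du$ in case (A), and $\gamma:=0$ in case (B). This is purely imaginary. Our unitaries are
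\begin{equation}\label{defW}
W_t(\xi):=e^{\gamma(F_\xi,F_\xi)/2}\,e^{i\sQ(F_\xi)}\,e^{i\sC(F_\xi)} .
\end{equation}

\subsection{Weyl relations}

\begin{lemma}\label{lem.Weyl}
For all $\zeta,\xi\in\C^M$,
\[
\lim_{t\searrow0}\bigl\|\bigl(W_t(\zeta)W_t(\xi)-e^{i\zeta\wedge\xi}W_t(\zeta+\xi)\bigr)\Omega\bigr\|=0 .
\]
\end{lemma}

\begin{proof}
Write $F=F_\zeta=(\theta,C)$ and $F'=F_\xi=(\theta',C')$, and let $\sQ,\sC,\sQ',\sC'$ be the corresponding operators. Each is a sum of $O(t^{-\nu})$ local terms, and $a^2t^{-\nu}=t^{z-2}$. Hence a nested commutator of $m$ operators of type $\sQ$ and $n$ operators of type $\sC$ has norm
\begin{equation}\label{power}
O(t^{z-2+n}a^{m+n-2}).
\end{equation}
This tends to zero if $n\ge2$, and also if $n=1$ and $m\ge2$.

Apply the Baker--Campbell--Hausdorff formula at each site. For small $t$, it gives
\[
e^{i\sQ}e^{i\sQ'}=e^{i(\sQ+\sQ')}e^{iZ},\qquad Z=a^2\sum_x\tau_x\bigl(v_t(tx)\bigr).
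\]
Here $v_t$ is a bounded family in $C_c^\infty(\R^\nu;\fg')$, and $v_t=\frac i2[\theta,\theta']+O(a)$. In \eqref{power}, the operator $Z$ counts as two operators of type $\sQ$.

For self-adjoint matrices $X,Y$, Duhamel's formula gives
\begin{align*}
\|e^{iX}e^{iY}-e^{i(X+Y)}\|&\le\tfrac12\|[X,Y]\|,\\
\|e^{iY}e^{iX}-e^{iX}e^{iY}e^{[X,Y]}\|&\le\|[X,[X,Y]]\|+\|[Y,[X,Y]]\| .
\end{align*}
Use the second bound to move $e^{i\sQ'}$ to the left of $e^{i\sC}$. Then use the first to move $e^{iZ}$ and $e^{[\sQ',\sC]}$ to the right and to merge $e^{i\sC}e^{i\sC'}$. By \eqref{power},
\begin{equation}\label{product}
e^{i\sQ}e^{i\sC}e^{i\sQ'}e^{i\sC'}=e^{i(\sQ+\sQ')}e^{i(\sC+\sC')}\,e^{iZ}e^{[\sQ',\sC]}+o(1)
\end{equation}
in operator norm. It remains to evaluate the last two unitaries on $\Omega$. We use $\|(e^{iX}-e^{ic})\Omega\|\le\|(X-c)\Omega\|$ for self-adjoint $X$ and real $c$.

In case (B), we have $\|[\sQ',\sC]\|=O(t)$ and $a^2=t^\nu$. By \eqref{LLN}, $Z\Omega\to\frac i2s(F,F')\Omega$. So the two unitaries converge on $\Omega$ to $e^{-s(F,F')/2}$.

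In case (A), we have $a^2t=t^\nu$, and
\[
[\sQ',\sC]=t^\nu\sum_x\tau_x\Bigl(\sum_y[\tau_y(\theta'(tx)),C(tx)]\Bigr)+O(t)
\]
in norm. By \eqref{LLN}, $[\sQ',\sC]\Omega\to\gamma(F',F)\Omega$. Next, expand $v_t$ in a basis $\{q_i\}$ of $\fg'$. Each coefficient $v$ satisfies
\[
\Bigl|\sum_xv(tx)e^{ik\cdot x}\Bigr|\le ct^{-\nu}(1+|k|/t)^{-2}\qquad(k\in[-\pi,\pi)^\nu).
\]
Therefore
\[
\|Z\Omega\|^2\le c\sum_i\int\frac{t^2}{(t+|k|)^4}\,\mu_{q_i}(dk).
\]
The integrand is at most $|k|^{-2}$ and tends to zero for $k\ne0$. By \eqref{condF} and dominated convergence, $Z\Omega\to0$. So the two unitaries converge on $\Omega$ to $e^{\gamma(F',F)}$. The scalar factors in \eqref{defW} turn this into $e^{(\gamma(F',F)-\gamma(F,F'))/2}$, which equals $e^{-s(F,F')/2}$.

In both cases, the assertion follows from \eqref{sympl}.
\end{proof}

\subsection{Energy of the trial state}

Put
\[
e_x(\xi):=\omega\bigl(W_t(\xi)^\dagger h_xW_t(\xi)\bigr)-\omega(h),\qquad E_t(\xi):=\sum_xe_x(\xi).
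\]
Only $O(t^{-\nu})$ terms are nonzero.

\begin{lemma}\label{lem.energy}
We have $\displaystyle\lim_{t\searrow0}t^{-z}\int E_t(\xi)P(d\xi)=\sum_\alpha n_\alpha K[F_\alpha]$.
\end{lemma}

\begin{proof}
Write $F_\xi=(\theta,C)$, $\sQ=\sQ(F_\xi)$, $\sC=\sC(F_\xi)$ and $\sB=\sQ+\sC$. We first show that
\begin{equation}\label{taylor}
E_t(\xi)=\tfrac12\omega([\sB,[H,\sB]])+O(|\xi|^3at^z)
\end{equation}
whenever $b:=a|\xi|$ is below a small constant $b_0$.

For small $v,v'\in\fg$, we have $e^{-iv}e^{iv'}=e^{i\vartheta(v,v')}$ with
\[
\vartheta(v,v')=v'-v+\beta_2(v,v')+\beta_3(v,v').
\]
Here $\beta_2$ is quadratic, and $\beta_3$ is analytic and of third order. Both take values in $\fg'$ and vanish for $v=v'$. By \eqref{inv}, $h_x$ commutes with the uniform rotation by $e^{ia\theta(tx)}$. Hence
\[
e^{-i\sQ}h_xe^{i\sQ}=e^{-i\Theta_x}h_xe^{i\Theta_x},\qquad
\Theta_x:=\sum_{y\in\operatorname{supp}h_x}\tau_y\Bigl(\vartheta\bigl(a\theta(tx),a\theta(ty)\bigr)\Bigr).
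\]
The operator $\Theta_x$ and each local term of $\sC$ have norm $O(bt)$. We can therefore expand $e_x$ to second order in $\Theta_x$ and $\sC$, with an error $O(b^3t^3)$.

Consider the terms of second order in this expansion. Dropping $\beta_2+\beta_3=O(b^2t)$ from them costs $O(b^3t^2)$. The term of first order is $\omega(i[h_x,\Theta_x+\sC])$. In it,
\[
\beta_3\bigl(a\theta(tx),a\theta(ty)\bigr)=\sum_{l=1}^\nu(y-x)^{(l)}q_{x,l}+O(b^3t^2)
\]
for some $q_{x,l}\in\fg'$. The part which is linear in $y-x$ contributes nothing, because the ground state carries no current:
\begin{equation}\label{current}
\sum_yy^{(l)}\omega([h,\tau_y(q)])=0\qquad(q\in\fg').
\end{equation}
This is proved in Appendix~\ref{app.current}.

Thus $e_x$ equals a polynomial of degree at most two in $\xi,\bar\xi$, up to $O(|\xi|^3a^3t^2)$. This polynomial must be the Taylor polynomial of $e_x$. Summing over $x$ gives the error $O(|\xi|^3a^3t^{2-\nu})=O(|\xi|^3at^z)$. To second order in $\xi$, we have $e^{i\sQ}e^{i\sC}=e^{iY}$ with $Y=\sB+\frac i2[\sQ,\sC]$. So the Taylor polynomial of $E_t$ is $\omega(i[H,Y])+\frac12\omega([\sB,[H,\sB]])$. The first term vanishes by \eqref{gs}, and \eqref{taylor} follows.

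Next put $(\hat\theta_t(k),\hat C_t(k)):=t^\nu\sum_xe^{-itk\cdot x}F_\xi(tx)$. By Fourier inversion,
\[
\omega([\sB,[H,\sB]])=t^z\int_{[-\pi/t,\pi/t]^\nu}t^{-2}\cE_{tk}\bigl[\hat\theta_t(k)+t\hat C_t(k)\bigr]\frac{dk}{(2\pi)^\nu}.
\]
On the domain of integration, $(\hat\theta_t,\hat C_t)$ decays faster than any power of $k$, uniformly in $t$, and it converges to $\hat F_\xi$. Moreover, $t^{-2}\cE_{tk}[q+tC]\le c(1+|k|^2)|(q,C)|^2$ on $\cX_r$. By dominated convergence, the integral tends to $K[F_\xi]$. This is a convergence of quadratic forms in the finite-dimensional variable $\xi$.

Finally, $|E_t(\xi)|\le ct^{-\nu}$ for all $\xi$, and the region $|\xi|>b_0/a$ has probability $O(e^{-c/a^2})$. So this region is negligible, and the limit in the lemma is
\[
\frac12\int K[F_\xi]P(d\xi)=\frac12\sum_\alpha n_\alpha\bigl(K[F_\alpha]+K[F_\alpha^\dagger]\bigr)=\sum_\alpha n_\alpha K[F_\alpha].\qedhere
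\]
\end{proof}

\section{Bound on the free energy}\label{sect.free}

We now prove Theorem~\ref{th.main}. Fix $0<I'<I$, take the wave packets of Lemma~\ref{lem.packets}, and choose
\[
n_\alpha:=\frac1{e^{\epsilon_\alpha}-1},\qquad t:=T^{1/z},\qquad\ell:=\lceil L'/t\rceil .
\]
For small $t$, the unitaries $W_t(\xi)$ are supported in the box $\{0,\dots,\ell-1\}^\nu$, and so is every $h_x$ which meets their support. Let $\cK$ be the Hilbert space of this box, and let $\Lambda$ be a cube made of $J$ translates of it. The Hilbert space of $\Lambda$ is $\cK^{\otimes J}$. For fermions, we order the modes box by box, so that an even operator in one box acts only on its own factor.

Let $\varrho_\Lambda$ be the density matrix of $\omega$ in $\Lambda$. Our trial state is
\[
\varrho':=\Phi_{W_t}^{\otimes J}(\varrho_\Lambda).
\]
Each $h_x$ is affected by at most one box. Hence
\[
\Tr\varrho'H_\Lambda=\omega(H_\Lambda)+J\int E_t(\xi)P(d\xi).
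\]
By translation invariance, Proposition~\ref{prop.entropy} applies with $\delta=\delta_{t,R}:=\omega(\Delta_R)$. Insert these two facts into the Gibbs variational principle,
\[
-T\ln\Tr e^{-H_\Lambda/T}\le\Tr\varrho'H_\Lambda-TS(\varrho').
\]
Dividing by $|\Lambda|=J\ell^\nu$ and letting $J\to\infty$, we obtain
\[
e_0-f(T)\ge\frac T{\ell^\nu}\Bigl[G-t^{-z}\int E_t\,dP-c\,\bigl(R^{-1/2}+\delta_{t,R}^{1/2}\bigr)\ln R\Bigr].
\]
The constant $c$ does not depend on $t$ or $R$. For fixed $R$, Lemma~\ref{lem.Weyl} and bounded convergence give $\delta_{t,R}\to0$ as $t\to0$. Also $\ell^\nu T^{\nu/z}\to(L')^\nu$. We let $T\to0$, using Lemma~\ref{lem.energy} and \eqref{CCR}, and then $R\to\infty$. The result is
\[
\liminf_{T\searrow0}\frac{e_0-f(T)}{T^{1+\nu/z}}\ge\frac1{(L')^\nu}\sum_\alpha\bigl[g(n_\alpha)-n_\alpha\epsilon_\alpha\bigr]
=\frac1{(L')^\nu}\sum_\alpha\ln\frac1{1-e^{-\epsilon_\alpha}}.
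\]
By \eqref{Riemann}, this exceeds $I'$. Since $I'<I$ was arbitrary, \eqref{main} follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor.debye}]
A generator $q$ which is broken in a ground state is broken in some ergodic component. Apply case (A) to this component and to the abelian algebra $\R q$, for which \eqref{condF} is void. This gives the bound on the free energy. Since $f$ is concave and $f(0)=e_0$, either one-sided derivative satisfies $-Tf'(T)\ge e_0-f(T)$. This gives the bound on the entropy density.
\end{proof}

\section{The NJL models and the antiferromagnet}\label{sect.NJL}

We prove Corollary~\ref{cor.models}. Let $S^{(a)}(x)$ be the flavor or spin generators, and put
\[
\tilde S^{(a)}_p:=|\Lambda|^{-1/2}\sum_{x\in\Lambda}e^{ip\cdot x}S^{(a)}(x),\qquad Q:=(\pi,\dots,\pi).
\]
Let $\omega^{(\Lambda)}$ be the zero-temperature limit of the symmetric Gibbs state on a torus with even side. We use two known facts. The first is long-range order,
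\begin{equation}\label{LRO}
\liminf_{\Lambda\nearrow\Z^\nu}|\Lambda|^{-1}\omega^{(\Lambda)}\bigl(\tilde S_Q^{(a)}\tilde S_Q^{(a)}\bigr)>0 .
\end{equation}
The second is the infrared bound for $p\ne Q$, with distances taken modulo $2\pi$:
\begin{equation}\label{IR}
\omega^{(\Lambda)}\bigl(\tilde S^{(a)}_{-p}\tilde S^{(a)}_p\bigr)\le
\begin{cases}
c/|p-Q|&\text{for the NJL models},\\
c|p|/|p-Q|&\text{for the antiferromagnet}.
\end{cases}
\end{equation}
For the NJL models, see \cite[Thm.~4.2, Rem.~4.3, Secs.~6--8]{GK}. For the antiferromagnet, see \cite{DLS,NP,KLS}. By symmetry, both statements hold for every $a$.

Let $\bar\omega$ be a weak$^*$ limit point of $\omega^{(\Lambda)}$. It has period two. For the NJL models this uses the fact that the boundary twist can be moved by a gauge transformation supported near the boundary. We regard $\{0,1\}^\nu$ as one site. Then $\bar\omega$ is a ground state in the sense of Sec.~\ref{sect.model}, and $\fg$ is spanned by $q^{(a)}=\sum_{y\in\{0,1\}^\nu}S^{(a)}(y)$.

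For a cell momentum $k\in[-\pi,\pi)^\nu$, the normalized Fourier transform of $q^{(a)}$ is
\[
2^{\nu/2}\sum_{n\in\{0,1\}^\nu}c_n(k)\,\tilde S^{(a)}_{k/2+\pi n},\qquad
c_n(k):=\prod_{l=1}^\nu\frac{1+(-1)^{n^{(l)}}e^{-ik^{(l)}/2}}2 .
\]
We have $|c_n(k)|\le|k|^{n^{(1)}+\dots+n^{(\nu)}}$. The momentum $k/2+\pi n$ stays away from $Q$ unless $n=(1,\dots,1)$, and in that case its distance from $Q$ is $|k|/2$. By \eqref{IR}, the structure factor of $q^{(a)}$ is at most $c$ for the NJL models and at most $c|k|$ for the antiferromagnet. This includes $k=0$, where the coefficient of $\tilde S_Q^{(a)}$ vanishes. The same bounds hold for the density of $\mu_{q^{(a)}}(dk)$ in $\bar\omega$. Hence $\bar\omega$ satisfies \eqref{condF}. Since $\mu_q$ is affine in the state, almost every ergodic component of $\bar\omega$ satisfies it too.

Put $O^{(a)}:=\sum_{y\in\{0,1\}^\nu}(-1)^{y^{(1)}+\dots+y^{(\nu)}}S^{(a)}(y)$. The mass of a closed set cannot decrease in a weak limit. So \eqref{LRO} implies that the measure $\mu_{O^{(a)}}(dk)$ of $\bar\omega$ has an atom at $k=0$. The mass of this atom is the average of $|\omega(O^{(a)})|^2$ over the ergodic components $\omega$. Hence there is an ergodic ground state $\omega$ which satisfies \eqref{condF} and has a nonzero vector $(\omega(O^{(a)}))_a$.

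This vector transforms in the adjoint representation, and $\fh$ is contained in its centralizer. The centralizer of a nonzero element has dimension one in $\mathfrak{su}(2)$ and at most four in $\mathfrak{su}(3)$. Therefore $\NBS\ge2$ and $\NBS\ge4$, respectively. \qed

\appendix

\section{Derivation of (\ref{current})}\label{app.current}

Put $j_q:=\sum_yy^{(l)}[h,\tau_y(q)]$ for $q\in\fg_\C$, and let $q,q'\in\fg$. By \eqref{k2},
\[
0=-i\frac\partial{\partial k^{(l)}}\cE_k(q,q')\Big|_{k=0}=\sum_{x,y}y^{(l)}\omega\bigl([q,[h_x,\tau_y(q')]]\bigr).
\]
By \eqref{inv}, we may replace $y^{(l)}$ by $(y-x)^{(l)}$. Using translation invariance, and then the Jacobi identity and \eqref{inv} once more, we get
\[
0=\sum_x\omega([q,\tau_x(j_{q'})])=\omega\Bigl(\sum_x[\tau_x(q),j_{q'}]\Bigr)=\omega(j_{[q,q']}).
\]
Since the operators $i[q,q']$ span $\fg'$, this proves \eqref{current}.

\section{Stiffness, susceptibility and velocity}\label{app.velocity}

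We verify the formula in Remark~\ref{rem.velocity}. In \eqref{defeps} it suffices to consider pairs $(q,C_1+iC_2)$ with self-adjoint $C_1,C_2$. By \eqref{reality}, $C_1$ does not enter $s^{\mathrm A}$, and it enters $K_k$ only through the additive term $\cE_0[C_1]$. So we may take $C_1=0$.

Consider the real Hilbert space obtained from the self-adjoint elements of $\fA$ with the seminorm $\cE_0^{1/2}$. Since $K_k\ge0$, we can complete the square there:
\[
K_k[(q,iC_2)]=\rho_s(k)+\|C_2-C_k\|^2,
\]
where $C_k$ is linear in $k$. The functional $p=s^{\mathrm A}[(q,iC_2)]$ is linear in $C_2$ and has norm $2\sqrt\chi$. Let $p_k$ be its value at $C_k$. Then
\[
\varepsilon^{\mathrm A}_1(k)=\inf_{p>0}\frac1p\Bigl[\rho_s(k)+\frac{(p-p_k)^2}{4\chi}\Bigr]=\frac{\sqrt{4\chi\rho_s(k)+p_k^2}-p_k}{2\chi}.
\]
As $p_{-k}=-p_k$ and $\rho_s(-k)=\rho_s(k)$, we conclude that $\varepsilon_1^{\mathrm A}(k)\varepsilon_1^{\mathrm A}(-k)=\rho_s(k)/\chi$.

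\end{document}
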